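\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gtwo}{\ensuremath{\mathrm G_2}}
\newcommand{\spin}{\ensuremath{\mathrm{Spin}(7)}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Examples}
\newtheorem{rem}[lem]{Remark}

\title{Locally conformal parallel \gtwo\ and \spin\ manifolds\\ without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Compact locally conformal parallel \gtwo\ and \spin\ manifolds are known to be mapping tori. We prove that this remains true, up to a closed null set, for complete manifolds with volume growth at most $R^n(\log R)^{n-1}$, for complete manifolds with nonnegative scalar curvature, and for compact spaces with singularities of codimension greater than two. All three thresholds are sharp. The gradient estimate used in the proof also answers a question of Antonelli and Sz\'ekelyhidi on removable singularities for lower Ricci bounds.
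\end{abstract}

\section{Introduction}

A \gtwo\ or \spin\ structure is locally conformal parallel if it becomes parallel, near each point, after a conformal change. The local conformal factors are recorded by a closed 1-form $\theta$, the Lee form. If $\theta$ is exact one is back to Riemannian special holonomy, so the case of interest is the non-exact one.

Ivanov, Parton and Piccinni \cite{IPP} showed that compact manifolds of this kind fibre over the circle, with nearly K\"ahler or nearly parallel \gtwo\ fibre. The \gtwo\ case was also proved by Verbitsky \cite{Ver}, and Agricola and Friedrich \cite{AF} treated general structures of vectorial type. The basic tool is Gauduchon's theorem on compact Einstein--Weyl manifolds \cite{Gau}, where compactness is needed first to find a metric with co-closed Lee form and then to show that this form is parallel. The later structure theory of closed Weyl connections \cite{BM,Kou} also concerns compact manifolds.

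Completeness alone cannot replace compactness, since every conformal class contains a complete metric \cite{NO}. We show that any one of the following conditions on $(M^n,g,\theta)$ can.
\begin{itemize}
\item[(V)] The metric $g$ is complete, and its balls $B(R)$ about a point satisfy
\[
\int^\infty\Big(\frac{R}{\vol B(R)}\Big)^{\frac1{n-1}}dR=\infty .
\]
This holds if $\vol B(R)=O(R^n(\log R)^{n-1})$, and in particular if the volume is finite.
\item[(S)] The metric $g$ is complete and has nonnegative scalar curvature.
\item[(K)] The metric completion $\overline M$ is compact, and the $\eps$-neighbourhood in $M$ of $\overline M\setminus M$ has volume $O(\eps^\kappa)$ for some $\kappa>2$. The form $\theta$ is bounded, and each point of $\overline M$ has a neighbourhood $U$ such that $\theta$ is exact on $U\cap M$.
\end{itemize}
Compact manifolds satisfy (V) and (K). Condition (K) also allows orbifold and conical singularities of any codimension greater than two.

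\medskip
\noindent{\bf Theorem A}
{\em Let $M^7$ be a locally conformal parallel \gtwo\ manifold with non-exact Lee form, satisfying {\rm(V)}, {\rm(S)} or {\rm(K)}. Then $M$ is conformally equivalent, as a \gtwo\ manifold, to an open subset of full measure in the mapping torus of an automorphism of a nearly K\"ahler $6$-manifold $N$ with compact metric completion. Moreover:
\begin{enumerate}
\item Under {\rm(V)}, $N$ is compact and the complement of $M$ has zero $7$-capacity, hence Hausdorff dimension zero. Conversely, the complement of any closed set of zero $7$-capacity in such a compact mapping torus has a complete conformal metric of finite volume.
\item If $g$ is complete and $\theta$ is co-closed, then {\rm(S)} holds, $M$ is compact and equals the mapping torus, and $\theta$ is parallel.
\end{enumerate}}

\noindent{\bf Theorem B}
{\em Let $M^8$ be a locally conformal parallel \spin\ manifold with non-exact Lee form, satisfying {\rm(V)}, {\rm(S)} or {\rm(K)}. Then $M$ is conformally equivalent, as a \spin\ manifold, to an open subset of full measure in the mapping torus of an automorphism of a nearly parallel \gtwo\ manifold $N$ with compact metric completion. Statements {\rm1} and {\rm2} of Theorem A hold, with $8$-capacity in place of $7$-capacity.}

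\medskip
The three conditions are sharp, already when the local parallel structures are flat. For every $\eps>0$ both theorems fail for volume growth $R^n(\log R)^{n-1+\eps}$ and for scalar curvature $\ge-\eps$, and they fail for $\kappa=2$ ({\bf Examples~\ref{sharp}}).

The main analytic point is a gradient estimate across singular sets of codimension greater than two. Antonelli and Sz\'ekelyhidi \cite{AS}, improving on work of Dai--Wang--Wang--Wei and of Honda--Sun, recently proved that a lower Ricci bound for an $L^\infty$ metric extends, in the RCD sense, across a set of codimension greater than $3-\frac1{n-1}$. They asked whether codimension greater than $2$ suffices \cite[Question 1.6]{AS}. Our estimate gives a positive answer ({\bf Theorem~\ref{rcd}}).

Several ideas below have earlier sources. The vertex of the metric completion of the covering appears, for compact $M$, in the work of Belgun and Moroianu \cite{BM}. Condition (V) comes from the theory of conformal type \cite{ZK}. Condition (S) is the one under which Schoen and Yau \cite{SY} studied developing maps of conformally flat manifolds, and Lemma~\ref{liouville} adapts Yau's $L^p$ Liouville argument \cite{Yau}.

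\section{Preliminaries}

Manifolds are connected and without boundary. We put $\Delta=\dv\nabla$, and differential inequalities for non-smooth functions are meant weakly. The distance from a point $y$ is denoted by $d_y$.

Let $\omega$ be a \gtwo\ form on $M^7$, or $\Phi$ a \spin\ form on $M^8$, with metric $g$. The structure is \emph{locally conformal parallel} if there is a closed 1-form $\theta$ such that, wherever $\theta=d\varphi$, the form $e^{3\varphi}\omega$, respectively $e^{4\varphi}\Phi$, is parallel for $e^{2\varphi}g$. These local metrics are Ricci-flat. Our Lee form $\theta$ is $-\frac14$ times that of \cite{IPP}.

An $\mathrm{SU}(3)$ structure $(F,\Psi)$ on $N^6$ is nearly K\"ahler if and only if $r^2dr\wedge F+r^3\Psi$ is parallel on the Riemannian cone. A \gtwo\ structure $\omega_N$ on $N^7$ is nearly parallel if and only if $r^3dr\wedge\omega_N+r^4{*\omega_N}$ is parallel on the cone. These facts are local, and they fix our normalizations \cite{Bar}. Given an automorphism $\sigma$ of the structure and $\ell>0$, the \emph{mapping torus} is the quotient of $\R\times N$ by $(t,z)\mapsto(t+\ell,\sigma z)$, with the form
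\[
dt\wedge F+\Psi,\qquad\text{respectively}\qquad dt\wedge\omega_N+{*\omega_N}.
\]
It is locally conformal parallel, with Lee form $dt$.

Now let $(M^n,g)$ be any Riemannian manifold with a closed non-exact 1-form $\theta$. Let $X\to M$ be the smallest covering on which $\theta=d\varphi$, let $\Gamma$ be its deck group, and put $h=e^{2\varphi}g$. Then
\[
\varphi\circ\gamma=\varphi+\log\rho(\gamma),\qquad \gamma^*h=\rho(\gamma)^2h,
\]
where $\rho\colon\Gamma\to\R^+$ is an injective homomorphism. An element with $\rho(\gamma)<1$ is a contraction of the metric completion of $(X,h)$, so it has a unique fixed point $o$. Since $\Gamma$ is abelian and acts freely on $X$, the point $o$ is fixed by all of $\Gamma$ and does not lie in $X$. Put
\[
r=d_h(o,\cdot),\qquad t=\log r,\qquad g_0=r^{-2}h .
\]
Then $r\circ\gamma=\rho(\gamma)r$ and $|\nabla r|_h=1$ almost everywhere. Thus $g_0$ is a locally Lipschitz metric on $M$, conformal to $g$. We write $D$ for the distance of $(X,g_0)$.

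A manifold is \emph{$q$-parabolic} if there are smooth compactly supported functions $0\le\eta_k\le1$, eventually equal to $1$ on each compact set, with $\|\nabla\eta_k\|_q\to0$. If the volume is finite, the same functions serve for all smaller exponents. For $q=n$ the notion is conformally invariant, and (V) implies $n$-parabolicity \cite{ZK,Hol}.

Finally, we record the Laplacian comparison theorem for incomplete manifolds.

\begin{lem}\label{comp}
Let $X^m$ have $\Ric\ge0$, and let $\Omega\subset X\setminus\{y\}$ be open. If almost every point of $\Omega$ is joined to $y$ by a minimizing geodesic of $X$, then $\Delta d_y\le(m-1)/d_y$ on $\Omega$.
\end{lem}

\begin{proof}
Locally $d_y$ is the minimum of the functions $d_y(z)+d_z$, with $z$ on a small sphere. Hence it is semiconcave, and the singular part of $\Delta d_y$ is nonpositive. At a point of twice differentiability which is joined to $y$ by a minimizing geodesic, Calabi's upper support functions along that geodesic give the stated bound for the absolutely continuous part.
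\end{proof}

\section{Structure of non-compact manifolds}

Theorems A and B will be deduced from the following statement, in which holonomy plays no role.

\begin{teo}\label{core}
Let $n\ge3$, let $\theta$ be a closed non-exact 1-form on $(M^n,g)$, and suppose that $\Ric_h\ge0$. Assume that:
\begin{enumerate}
\item[(i)] $(M,g_0)$ has finite volume and is $q$-parabolic for some $q>2$;
\item[(ii)] for $x\in X$ and $R>0$, only finitely many $\gamma\in\Gamma$ satisfy $D(x,\gamma x)\le R$.
\end{enumerate}
Then $g_0$ is smooth, and $(X,g_0)$ is an open subset of a Riemannian product $\R\times N$ with first coordinate $t$. It contains almost every line $\R\times\{z\}$. The group $\Gamma$ is generated by a map $(t,z)\mapsto(t+\ell,\sigma z)$, with $\sigma$ an isometry of $N$.

Moreover $\Ric_N\ge(n-2)g_N$, the metric completion $\overline N$ is compact, and every point of $N$ is joined to almost every other by a minimizing geodesic of $N$.
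\end{teo}

\subsection{A gradient estimate and minimizing geodesics}

Fix $q>2$ and define $p\in(1,2)$ by $\frac1p=\frac12+\frac1q$. Choose a smooth function $b$ on $[0,\infty)$ with $b(0)=0$, $0<b'\le1$, $b'=1$ on $[0,2]$, and $b'(s)=s^{p-2}$ for $s\ge3$. Put
\[
G(s)=\int_0^sb,\qquad A(Y)=b(|Y|)\frac{Y}{|Y|}.
\]
Thus $A(Y)=Y$ for $|Y|\le2$. The differential of $A$ is symmetric, with eigenvalues comparable to $(1+|Y|)^{p-2}$.

Consider a bounded $W^{1,p}$ solution of $\dv A(\nabla u)=H(x,u)$, with $H$ Lipschitz, on an open set of a Riemannian manifold. It is locally $C^{1,\alpha}$ by \cite{Tol}, and hence locally $C^{2,\alpha}$ and $W^{3,2}$ by linear theory. Let $\mathcal A$ be the differential of $A$ at $\nabla u$, write $H$ for $H(x,u(x))$, and put
\[
v=|\nabla u|,\qquad T=(v^{p-1}-1)_+,\qquad E=\langle\nabla u,\nabla H\rangle+\frac{b(v)}v\Ric(\nabla u,\nabla u).
\]
H\"older's inequality gives
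\begin{equation}\label{holder}
\|T\nabla\eta\|_2\le\|v\|_p^{p-1}\|\nabla\eta\|_q
\end{equation}
for any $\eta$. This is the reason for giving $A$ slow growth: it makes $T$ so integrable that cut-off functions in $L^q$ suffice.

\begin{lem}\label{cacc}
On $\{v>0\}$ we have $v\dv(\mathcal A\nabla v)\ge E$. If $E\ge0$ on $\{v>1\}$, then every compactly supported Lipschitz function $\zeta$ satisfies
\[
\int|\nabla(\zeta T)|^2\le C_p\int T^2|\nabla\zeta|^2 .
\]
\end{lem}

\begin{proof}
Differentiating the equation and commuting derivatives gives
\[
\dv(v\,\mathcal A\nabla v)=\sum_k\langle\mathcal A\nabla_{e_k}\nabla u,\nabla_{e_k}\nabla u\rangle+E
\]
in an orthonormal frame. For $e_1=\nabla u/v$ the first summand is $\langle\mathcal A\nabla v,\nabla v\rangle$, and the others are nonnegative. This proves the first claim.

For the second, test $\dv(\mathcal A\nabla v)\ge0$ with $\zeta^2T$. On $\{v>1\}$ the matrix $\mathcal A$ is comparable to $v^{p-2}$, and $\nabla T=(p-1)v^{p-2}\nabla v$. Hence $\int\zeta^2|\nabla T|^2\le C\int|\zeta|\,T\,|\nabla T||\nabla\zeta|$, and the Cauchy--Schwarz inequality concludes.
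\end{proof}

\begin{pro}\label{geod}
Let $X$ be a Riemannian manifold of infinite diameter with $\Ric\ge0$, and let $B$ be a ball of finite volume centred at $y$. Suppose that there are $\eta_k\in C_c^\infty(X)$, $0\le\eta_k\le1$, eventually equal to $1$ on each compact subset of $B$, with $\|\nabla\eta_k\|_{L^q(B)}\to0$. Then almost every point of $B$ is joined to $y$ by a minimizing geodesic.
\end{pro}

\begin{proof}
Write $d=d_y$ and $B=\{d<R_3\}$, and fix $0<R<R_1<R_2<R_3$. Choose $\delta<R/2$ with $3\delta$ below the injectivity radius at $y$.

\emph{Step 1: $\Delta d$ is bounded above on $\{\delta<d<R\}$.}
Let $f$ be a 1-Lipschitz function of $d$, smooth on $\{d<2\delta\}$, with $0\le f\le R$ and $f=(R-d)_+$ for $d\ge\delta$. Take $w\in C_c^\infty(\{d<2\delta\})$ with $0\le w\le f$ and $w=f$ on $\{d\le\delta\}$. Fix $L>\sup|\dv A(\nabla w)|$, put $\beta_\eps(s)=\max(s/\eps,-L)$, and minimize
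\[
\int_B\Big(G(|\nabla u|)+\int_0^{u-f}\beta_\eps(s)\,ds\Big)
\]
over $W^{1,p}(B)$. Truncation to $[0,R]$ does not increase the functional, so there is a minimizer $u=u_\eps$ with $0\le u\le R$. It satisfies
\begin{equation}\label{weak}
\int_B\langle A(\nabla u),\nabla\psi\rangle+\beta_\eps(u-f)\psi=0
\end{equation}
for all bounded $\psi\in W^{1,p}(B)$. Comparison with $f$ shows that $\|\nabla u\|_p$ is bounded independently of $\eps$, and that $\|(u-f)_+\|_2^2=O(\eps)$.

The function $\psi=(w-L\eps-u)_+$ has compact support, and $\beta_\eps(u-f)=-L$ where $\psi>0$. So \eqref{weak} gives $\int\langle A(\nabla w)-A(\nabla u),\nabla\psi\rangle\le0$. Since $A$ is strictly monotone, $\psi=0$, that is, $u\ge w-L\eps$.

Next let $\chi_1\ge0$ be a Lipschitz function of $d$, supported in $\{R<d<R_3\}$ and equal to $1$ on $\{R_1\le d\le R_2\}$. On its support $f=0$, so there $\beta_\eps(u-f)\ge0$ and $u\to0$ in $L^p$. Taking $\psi=\chi_1u$ in \eqref{weak}, and using $T^2\le C\langle A(\nabla u),\nabla u\rangle$, we get
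\begin{equation}\label{annulus}
\int_{\{R_1<d<R_2\}}T^2\le C\int u\,|A(\nabla u)||\nabla\chi_1|\longrightarrow0\qquad(\eps\to0).
\end{equation}

As $\beta_\eps$ is nondecreasing and $|\nabla f|\le1$, we have $E\ge0$ on $\{v>1\}$. Let $\chi$ be a Lipschitz function of $d$, equal to $1$ for $d\le R_1$ and to $0$ for $d\ge R_2$. Apply Lemma~\ref{cacc} to $\zeta=\chi\eta_k$ and let $k\to\infty$, using \eqref{holder}. Together with \eqref{annulus} this shows that $\nabla(\chi T)\to0$ in $L^2(B)$ as $\eps\to0$. Now $B$ is connected and $\chi T$ vanishes on the nonempty open set $\{R_2<d<R_3\}$. By the Poincar\'e inequality on compact subdomains, $T\to0$ in $L^2_{\rm loc}(\{d<R_1\})$. Since $v$ is bounded in $L^p$, also $(v-1)_+\to0$ in $L^1_{\rm loc}$ there.

Let $u_0$ be a weak limit of a subsequence of the $u_\eps$. Then $w\le u_0\le f$, and $|\nabla u_0|\le1$ on $\{d<R_1\}$. In particular $u_0=R-\delta$ on $\{d=\delta\}$. Following almost minimizing paths from $y$, we find $u_0\ge R-d$, and hence $u_0=f$, on $\Omega=\{\delta<d<R\}$.

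On $\Omega$ the functions $1+\langle\nabla u_\eps,\nabla d\rangle$ tend weakly to zero and are bounded below by $-(v-1)_+$. So they tend to zero in $L^1_{\rm loc}$, and $\nabla u_\eps\to-\nabla d$ locally in measure. As $A(\nabla u_\eps)$ is bounded in $L^{p/(p-1)}$, it converges to $-\nabla d$ in $L^1_{\rm loc}$. The inequality $\dv A(\nabla u_\eps)\ge-L$ now gives $\Delta d\le L$ on $\Omega$.

\emph{Step 2: existence of geodesics.}
Decrease $R$ slightly, and take $k$ so large that $\eta_k=1$ near $\{d\le2\delta\}$. For $\tau>0$ let $d^\tau$ be the distance from $y$ for the length element $(1+\tau|\nabla\eta_k|)\,ds$, and put $\psi_{k,\tau}=(d^\tau-d)/\tau$. This function is nonnegative and Lipschitz, and it vanishes on $\{d\le2\delta\}$. Since $|\nabla d|=1$ and $|\nabla d^\tau|\le1+\tau|\nabla\eta_k|$, we have
\[
\langle\nabla d,\nabla\psi_{k,\tau}\rangle\le|\nabla\eta_k| .
\]
Test $\Delta d\le L$ with $\eta_j\,\psi_{k,\tau}\,e^{-Ld}(R-d)_+$ and let $j\to\infty$. The result is
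\[
\int_{\{d<R\}}\psi_{k,\tau}\,e^{-Ld}\le R\int_B|\nabla\eta_k| .
\]
The right side tends to zero with $k$. By Fatou's lemma, for almost every $x$ with $d(x)<R$ there are $k$ and $\tau_i\to0$ with $\psi_{k,\tau_i}(x)<\frac12$. So there are paths $c_i$ from $y$ to $x$ with
\[
\operatorname{length}(c_i)+\tau_i\int_{c_i}|\nabla\eta_k|<d(x)+\frac{\tau_i}2 .
\]
Their lengths tend to $d(x)$, and $\eta_k>\frac12$ along them. They therefore stay in a compact set and subconverge to a minimizing geodesic. As $R<R_3$ was arbitrary, the proof is complete.
\end{proof}

\subsection{Proof of Theorem~\ref{core}}

By (ii), the projection $X\to M$ has bounded multiplicity on $g_0$-bounded sets, and the preimage of a compact set meets each closed bounded set in a compact set. So every bounded open set $B$ has finite volume. Lifting the cut-off functions of $M$, and multiplying them by a smooth function with bounded support equal to $1$ on $B$, we obtain functions $\eta_k$ as in Proposition~\ref{geod}. An $h$-ball with centre $x$ and radius less than $r(x)$ is $g_0$-bounded, and $h$ and $g_0$ are comparable on it. Hence Proposition~\ref{geod} applies to it.

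\medskip
\emph{The function $r$.} In this part we use the metric $h$. By Proposition~\ref{geod} and Fubini's theorem, almost every pair $(x,y)$ with $d(x,y)<r(x)$ is joined by a minimizing geodesic. Lemma~\ref{comp} gives
\begin{equation}\label{local}
\Delta d_y\le\frac{n-1}{d_y}\qquad\text{on }\{0<d_y<r\}
\end{equation}
for almost every $y$, and then for every $y$ by continuity.

On $\{r>\eps\}$ we have $r-\eps=\inf\{d_y:r(y)=\eps\}$. On a sufficiently small neighbourhood of any point, the infimum may be restricted to those $y$ for which $d_y<r-\eps/2$ throughout the neighbourhood. By \eqref{local} these functions satisfy $\Delta d_y\le(n-1)/(r-\eps)$, and so does their infimum. Letting $\eps\to0$ we obtain $\Delta r\le(n-1)/r$.

Equivalently $\dv(r^{1-n}\nabla r)\le0$. In terms of $g_0$, this says that the unit 1-form $dt$ on $M$ has nonpositive divergence. Testing with the cut-off functions of $M$, whose gradients tend to zero in $L^1$, shows that the divergence vanishes. Thus $\Delta(r^2/2)=n$, and $r$ is smooth. Since $|\nabla(r^2/2)|^2=r^2$, Bochner's formula reads
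\[
n=|\nabla^2(r^2/2)|^2+r^2\Ric_h(\nabla r,\nabla r),
\]
which forces $\nabla^2(r^2/2)=h$. Therefore $\xi=r\nabla r$ is a parallel unit field for $g_0$. Locally $g_0=dt^2+g'$ and $h=dr^2+r^2g'$, and $\Ric_h\ge0$ means $\Ric_{g'}\ge(n-2)g'$.

\medskip
\emph{The product.} We now use the metric $g_0$. It has $\Ric\ge0$, so by Proposition~\ref{geod} every point of $X$ is joined to almost every other by a minimizing geodesic. Define $D_\perp\ge0$ by
\[
D(x,y)^2=(t(x)-t(y))^2+D_\perp(x,y)^2 .
\]
Along a geodesic $t$ is affine. So, for fixed $y$, the first variation formula shows that $\xi\big(D_\perp(\cdot,y)^2\big)=0$ almost everywhere. Hence $D_\perp$ is constant along integral curves of $\xi$ in each variable. Myers' second variation argument, with the $n-2$ parallel fields orthogonal to $\xi$ and to the geodesic, gives $D_\perp\le\pi$ almost everywhere, and so everywhere. The Bishop--Gromov inequality holds with its usual proof in polar coordinates, so bounded subsets of $X$ are totally bounded.

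Almost every integral curve of $\xi$ is complete. Indeed, let $P$ be the set of points of a given compact set whose integral curve is not defined on all of $[-s,s]$. These curves stay in a bounded set $B$, and for large $k$ the function $\eta_k$ drops from $1$ to $0$ along each of them. As the flow preserves volume, $\vol P\le2s\|\nabla\eta_k\|_{L^1(B)}\to0$.

Three points with complete integral curves can be moved to the level $t=0$, where $D_\perp=D$. By density, $D_\perp$ is a pseudometric on $X$. Let $N$ be the associated metric space and $\overline N$ its completion. The map $x\mapsto(t(x),[x])$ is an isometric embedding of $X$ in $\R\times\overline N$ with dense image. So $\R\times\overline N$ is the completion of $X$, the locally compact space $X$ is open in it, and $\overline N$ is compact.

Small product neighbourhoods $I\times U\subset X$ give open charts $U\to N$. The transition maps are local isometries, hence smooth. Thus $N$ is a Riemannian manifold, and $X\subset\R\times N$ is open and contains almost every line. Projecting paths of $X$ shows that the Riemannian distance of $N$ is $D_\perp$, and minimizing geodesics of $X$ project to minimizing geodesics of $N$.

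Finally, $\gamma\in\Gamma$ preserves $D_\perp$ and adds $\log\rho(\gamma)$ to $t$. Since $\{|t|\le1\}$ is bounded, (ii) shows that $\log\rho(\Gamma)$ is discrete. \qed

\subsection{Proof of Theorem A}

Up to the construction of the nearly K\"ahler structure, we use only that $h$ is Ricci-flat and $n\ge7$. We first verify the hypotheses of Theorem~\ref{core}. By the transformation law for scalar curvature, $g$ has nonnegative scalar curvature if and only if
\begin{equation}\label{scal}
\dv_g\theta+\frac{n-2}2|\theta|_g^2\ge0 .
\end{equation}

\begin{lem}\label{liouville}
Under {\rm(V)} or {\rm(S)}, every nonnegative, locally Lipschitz, subharmonic function $z\in L^2(X,h)$ vanishes.
\end{lem}

\begin{proof}
Put $Z^2=\sum_\gamma\rho(\gamma)^n\,z^2\circ\gamma$ and $W=e^{n\varphi/2}Z$. Then $Z\circ\gamma=\rho(\gamma)^{-n/2}Z$. So $W$ is a function on $M$, and $\|W\|_{L^2(g)}=\|z\|_{L^2(h)}$. The function $Z$ is an increasing limit of Euclidean norms of vectors of nonnegative subharmonic functions, and it is locally in $L^2$. Hence it is subharmonic, locally bounded and locally in $W^{1,2}$.

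Assume (V), and put $a=2(n-2)/n>1$. Then
\[
\Delta_hZ^a\ge\tfrac{4(a-1)}a|\nabla Z^{a/2}|_h^2,
\]
and both sides define $\Gamma$-invariant measures when multiplied by the volume form of $h$. Testing on $M$ with $\eta^2$, where $\eta\in C_c^\infty(M)$, gives
\[
\int_M\eta^2|\nabla Z^{a/2}|_h^2\,d\!\vol_h\le C\int_MZ^a|\nabla\eta|_h^2\,d\!\vol_h\le C\|W\|_2^a\|\nabla\eta\|_n^2 .
\]
As $M$ is $n$-parabolic, $Z$ is constant. By its transformation rule it is zero.

Assume (S). In terms of $g$, the inequality $\Delta_hZ\ge0$ becomes
\[
\Delta W-2\langle\theta,dW\rangle-\frac{n(n-4)}4|\theta|^2W-\frac n2(\dv\theta)W\ge0 .
\]
Multiply by $\eta^2W$, integrate by parts and put $Q=\eta W$. Completing the square gives
\begin{multline*}
\int\Big|dQ-\frac{n-2}4Q\theta\Big|^2+\frac{n-2}4\Big(\dv\theta+\frac{n-2}2|\theta|^2\Big)Q^2+\frac{(n-6)(n+2)}{16}|\theta|^2Q^2\\
\le\int W^2|d\eta|^2+2QW\langle\theta,d\eta\rangle .
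\end{multline*}
By \eqref{scal} the second term on the left is nonnegative. Since $n\ge7$, the third absorbs the mixed term on the right, at the cost of a multiple of $\int W^2|d\eta|^2$. By completeness we may let $\eta\to1$ with $\sup|d\eta|\to0$. We get $W\theta=0$ and $dW=0$. As $\theta\not\equiv0$, this gives $W=0$.
\end{proof}

\begin{pro}\label{check}
Each of {\rm(V)}, {\rm(S)} and {\rm(K)} implies conditions {\rm(i)} and {\rm(ii)} of Theorem~\ref{core}.
\end{pro}

\begin{proof}
Assume first (V) or (S), and work with $h$. Take $0\le f\in C_c^\infty(X)$, $f\not\equiv0$. Let $u>0$ be the increasing limit of the Dirichlet solutions $u_j$ of $u_j-\Delta u_j=f$ on a smooth exhaustion of $X$. Then $u\in W^{1,2}(X)$.

Choose $C$ with $|\nabla u|<Cu$ on the support of $f$. Outside this support $\Delta u=u$, and Bochner's formula gives $\Delta|\nabla u|\ge|\nabla u|$. So $(|\nabla u|-Cu)_+$ is subharmonic on $X$, and it vanishes by Lemma~\ref{liouville}. Thus $\log u$ is Lipschitz, and $u$ is bounded below by a positive constant on each $h$-ball. Since $u\in L^2$, \emph{every $h$-ball has finite volume}.

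If $\rho(\Gamma)$ were dense, the translates of a small ball by the elements with $1\le\rho(\gamma)\le2$ would give a bounded set of infinite volume. Hence $\log\rho(\Gamma)=\ell\Z$ for some $\ell>0$. This implies (ii), because $D(x,\gamma x)\ge|\log\rho(\gamma)|$. The set $\mathcal F=\{1\le r<e^\ell\}$ is a fundamental domain on which $h$ and $g_0$ are comparable, so $(M,g_0)$ has finite volume. Under (V), condition (i) holds with $q=n$.

Under (S) take $q=(n-2)/2>2$. By \eqref{scal}, the function $U=e^{-q\varphi}$ is $h$-superharmonic. Green's formula gives $\int u_jU\le\int fU$. So $\int uU<\infty$, and $U$ is integrable on $\mathcal F$. Since $g$ is complete, $M$ has cut-off functions with $|\nabla\eta_k|_g\le1/k$. They satisfy
\[
\int_{\mathcal F}|\nabla\eta_k|_h^q\,d\!\vol_h\le k^{-q}\int_{\mathcal F}U\,d\!\vol_h\longrightarrow0,
\]
and (i) follows.

Now assume (K). Then $(M,g)$ has finite volume, and functions of the distance from $\overline M\setminus M$ show that it is $q$-parabolic for $q<\kappa$. By compactness, $\theta$ is exact on every ball of some radius $\eps_0$. Fix a finite $\eps_0/10$-net in $M$. The period of $\theta$ on a loop of length at most $R$ is a sum of boundedly many integrals along paths of length less than $\eps_0/2$ between points of the net. Each such integral depends only on the end points. So there are finitely many such periods, which is (ii) for $g$.

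It remains to see that $g$ and $g_0$ are comparable, that is, that $re^{-\varphi}$ is bounded above and below. Put $L=\sup|\theta|_g$. A path from $x$ which leaves the unit $g$-ball about $x$ has $h$-length at least $e^{\varphi(x)-L}$. If $\rho(\gamma)<1$, the points $\gamma^kx$ converge to $o$ and leave this ball, since $\varphi(\gamma^kx)\to-\infty$. Hence $r\ge e^{\varphi-L}$. On the other hand $M$ has finite diameter, so every orbit meets a fixed $g$-ball of $X$, on which $r$ and $|\varphi|$ are bounded.
\end{proof}

\emph{The nearly K\"ahler structure.} Theorem~\ref{core} now applies. The form $\tilde\omega=e^{3\varphi}\omega$ is $h$-parallel and $\nabla^h\xi=\mathrm{id}$, so $\mathcal L_\xi\tilde\omega=3\tilde\omega$. Thus $r^{-3}\tilde\omega$, which is the \gtwo\ form of $g_0$, is invariant under $\xi$ and under $\Gamma$. On a product chart it equals $dt\wedge F+\Psi$, with $F$ and $\Psi$ independent of $t$.

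Two charts at different heights define the same $(F,\Psi)$ at every $z$ whose line lies in $X$, and hence everywhere on their overlap in $N$. So $(F,\Psi)$ is a $\sigma$-invariant $\mathrm{SU}(3)$ structure on $N$. Its cone form is parallel, so it is nearly K\"ahler. This proves the main assertion.

\medskip
\emph{Statement 1.} Assume (V), and suppose that there is a point $z_0\in\overline N\setminus N$. Put $\delta=d_{z_0}$. Lemma~\ref{comp} applies to $d_y$ for all $y\in N$, and letting $y\to z_0$ gives $\Delta\delta\le(n-2)/\delta$ on $N$. Testing with $\eta^n\delta^{1-n}$ and using H\"older's inequality, we get
\[
\|\eta/\delta\|_{L^n(N)}\le n\|\nabla\eta\|_{L^n(N)}\qquad\text{for }0\le\eta\in C_c^\infty(N).
\]
Extend the cut-off functions of the $n$-parabolic manifold $M$ by zero to the mapping torus. By Fubini's theorem, the gradients of a subsequence tend to zero in $L^n$ on some fibre which meets $M$. This contradicts the last inequality. So $N$ is compact, and the functions $1-\eta_k$ show that the complement of $M$ has zero $n$-capacity.

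Conversely, the complement of a closed set of zero $n$-capacity in a compact mapping torus is $n$-parabolic. As in \cite{ZK}, choose $\eta_k$ with $\sum\|\nabla\eta_k\|_n<\infty$, and a smooth positive function $\lambda\in L^n$ with $\lambda\ge\sum|\nabla\eta_k|$. Then $\lambda^2g_0$ is complete and has finite volume.

\medskip
\emph{Statement 2.} If $\dv_g\theta=0$, then \eqref{scal} holds and $e^{(2-n)\varphi}$ is $h$-harmonic. Writing this function as $r^{2-n}w$, we obtain a positive function $w$ on $M$ with
\[
\Delta_{g_0}w=(n-2)\,\xi(w).
\]
Test with $\eta_k^2(1+w)^{-2}$, where $\eta_k$ are the cut-off functions given by (i). Since $\xi$ is divergence-free,
\[
\int\eta_k^2\frac{|\nabla w|^2}{(1+w)^3}\le C\int\big(|\nabla\eta_k|^2+|\nabla\eta_k|\big)\longrightarrow0 .
\]
So $w$ is constant, and $g$ is a constant multiple of $g_0$. Then $(X,g_0)$ is complete, so $X=\R\times\overline N$ and $M$ is compact. \qed

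\subsection{Proof of Theorem B}

Proposition~\ref{check} and Theorem~\ref{core} apply with $n=8$. The parallel form $\tilde\Phi=e^{4\varphi}\Phi$ satisfies $\mathcal L_\xi\tilde\Phi=4\tilde\Phi$. Hence $r^{-4}\tilde\Phi=dt\wedge\omega_N+{*\omega_N}$ on each product chart, with $\omega_N$ independent of $t$. As before, these forms define a $\sigma$-invariant \gtwo\ structure on $N$, which is nearly parallel because its cone form is parallel. The proofs of statements 1 and 2 are unchanged. \qed

\subsection{Flat examples and further remarks}

On an open subset of a mapping torus there is a vector field $\xi$ with $\nabla^h\xi=\mathrm{id}$. If $h$ is flat, then $\xi=x-c$ in the developing map, for a point $c$ fixed by the whole similarity holonomy group. So the conclusion of Theorems A and B fails whenever this group contains a nontrivial translation.

\begin{exa}\label{sharp}
Let $n=7$ or $8$.

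(a) In a flat torus $T^n$ with its parallel structure, take two small disjoint parallel $(n-1)$-discs $D_1$ and $D_2$, with $D_2=2D_1+c$. Cut along both discs and remove their boundary spheres. Glue the upper face of each to the lower face of the other by this similarity. The resulting manifold $M$ is locally conformal parallel. Its holonomy contains a similarity of ratio $2$ and a nontrivial translation, so its Lee form is not exact and the conclusion fails.

Take $g=f^2g_{\rm flat}$, where $f>0$ equals $2$ near $D_1$ and $1$ near $D_2$. The completion of $M$ is compact, with cone angle $4\pi$ along an $(n-2)$-sphere, and $\theta$ vanishes near this sphere. So (K) holds with $\kappa=2$.

(b) Remove a thin closed tube about the singular sphere. This leaves the interior $M'$ of a compact manifold with boundary, whose holonomy still contains the two elements above. Let $\delta$ be the distance from the boundary. For $\eps>0$, define $R(\delta)$ near the boundary by
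\[
\delta=\int_R^\infty\frac{ds}{\lambda(s)},\qquad\lambda(s)=s(\log s)^{1+\frac\eps{n-1}} .
\]
Take a conformal metric equal to $\lambda(R(\delta))^2g$ near the boundary. Up to a bounded error $R$ is the distance from a base point, so the metric is complete. Its volume growth is comparable to
\[
\int^R\lambda^{n-1}\asymp R^n(\log R)^{n-1+\eps}.
\]

(c) A conformal metric on $M'$ equal to $\delta^{-2}g$ near the boundary is complete and has bounded curvature. A large constant multiple of it has scalar curvature at least $-\eps$.
\end{exa}

\begin{rem}
Under (S) or (K) the space $\overline N$ can be singular. Write $\R^7=\R\oplus\mathbb C^3$, with points $x=(x_0,x')$. Divide $\{x'\ne0\}$ by a dilation and by the centre $\Z_3$ of $\mathrm{SU}(3)\subset\gtwo$. The metric $|x|^{-2}g_{\rm flat}$ satisfies (K). The metric $|x'|^{-2}g_{\rm flat}$ is complete and locally isometric to $H^2\times S^5$, so it satisfies (S). Here $\overline N=S^6/\Z_3$.
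\end{rem}

We end with the application to \cite[Question 1.6]{AS}. An $L^\infty$ metric is a measurable metric uniformly equivalent to a smooth one.

\begin{teo}\label{rcd}
Let $g$ be an $L^\infty$ metric on a closed $n$-manifold, smooth outside a closed set $\Sigma$ of upper Minkowski codimension greater than $2$. Suppose that $\Ric\ge Kg$ on the complement $M$ of $\Sigma$. Then the metric completion of $(M,g)$, with the Riemannian measure, is an $\mathrm{RCD}(K,n)$ space.
\end{teo}

\begin{proof}
We use the criterion of Honda and Sz\'ekelyhidi \cite[Corollary 3.10]{Hon}, \cite[Corollary 8]{Sze}, in the form given in \cite[Section 2]{AS}. It says that a compact completion of a manifold with $\Ric\ge Kg$ is $\mathrm{RCD}(K,n)$ provided that the singular set has zero $2$-capacity, the Sobolev-to-Lipschitz property holds, $W^{1,2}$ embeds compactly in $L^2$, and all eigenfunctions are Lipschitz. For codimension greater than $2$, the first three conditions and the boundedness of eigenfunctions are verified in \cite[Section 2]{AS}. We prove the fourth.

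The manifold $M$ has finite volume and is $q$-parabolic for some $q>2$. Let $\lambda>2|K|$, and let $f$ be bounded with $|\nabla f|\le\frac12$. The minimizer of $\int G(|\nabla u|)+\frac\lambda2(u-f)^2$ is a bounded solution of $\dv A(\nabla u)=\lambda(u-f)$. On $\{v>1\}$ we have
\[
E\ge\lambda(v^2-v/2)-|K|v^2>0 .
\]
Lemma~\ref{cacc} with $\zeta=\eta_k$, together with \eqref{holder}, shows that $T$ is constant. If $T$ were positive, $v$ would be a constant greater than $1$, contradicting $v\dv(\mathcal A\nabla v)\ge E$. So $v\le1$. Then $A(\nabla u)=\nabla u$, and $u=\lambda(\lambda-\Delta)^{-1}f$. By linearity, this resolvent preserves the class of Lipschitz functions.

For Lipschitz $f$ and $u=\lambda(\lambda-\Delta)^{-1}f$, Bochner's formula gives $(\lambda+2K-\Delta)|\nabla u|^2\le\lambda|\nabla f|^2$. So
\[
z=\big(|\nabla u|^2-\lambda(\lambda+2K-\Delta)^{-1}|\nabla f|^2\big)_+
\]
is bounded and satisfies $\Delta z\ge(\lambda+2K)z$. Testing with $\eta_k^2z$ shows that $z=0$. Iterate this estimate $m$ times with $\lambda=m/s$ and let $m\to\infty$. For the heat semigroup $P_s$ we obtain
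\[
|\nabla P_sf|^2\le e^{-2Ks}P_s|\nabla f|^2,
\]
first for Lipschitz $f$ and then, by density, on $W^{1,2}$. For bounded $f$ it follows that
\[
\|f\|_\infty^2\ge P_1(f^2)-(P_1f)^2=2\int_0^1P_s|\nabla P_{1-s}f|^2\,ds\ge2|\nabla P_1f|^2\int_0^1e^{2Ks}\,ds .
\]
An eigenfunction $f$ is bounded and is a multiple of $P_1f$, so it is Lipschitz.
\end{proof}

\end{document}
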